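\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb,amsthm,amsmath}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb R}
\newcommand{\e}{\mathrm e}
\renewcommand{\d}{\mathrm d}
\newcommand{\N}{\mathcal N}
\newcommand{\vep}{\varepsilon}
\newcommand{\one}{\mathbf 1}

\begin{document}

\title[Traveling waves for irreversible Allen-Cahn equations]{Basin of attraction and optimal convergence rates for traveling waves of Allen-Cahn equations with strong irreversibility}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The equation $\partial_tu=(\partial_x^2u-f(u))_+$ with a bistable $f$ has a one-parameter family of degenerate traveling waves. Akagi, Kuehn and Nakamura proved that some of them attract, at an unspecified exponential rate, certain data which are constant near $-\infty$. We treat every wave of the family and give an explicit necessary and sufficient condition for a front-like datum to be attracted. For data which are constant near $-\infty$ and stay away from the upper equilibrium, we find the optimal exponents for the convergence of the solution, of the free boundary and of its velocity. For other data we compute the drift of the front caused by the tail.
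\end{abstract}

\maketitle

\section{Introduction}

In phase-field models of damage and fracture the order parameter is not allowed to decrease, and so the underlying gradient flow has to be constrained. A basic example, studied on bounded domains by Akagi and Efendiev \cite{AE}, is
\begin{equation}\label{P}
\partial_tu=\big(\partial_x^2u-f(u)\big)_+\ \text{ in }\R\times\R_+,\qquad u|_{t=0}=u_0 .
\end{equation}
Throughout, $f\in C^2(\R)$ has a primitive $W$ and is bistable: for some $a_-<a_0<a_+$,
\begin{equation}\label{f}
f(a_\pm)=f(a_0)=0,\quad f'(a_\pm)>0,\quad f>0\text{ in }(a_-,a_0),\quad f<0\text{ in }(a_0,a_+).
\end{equation}
Akagi, Kuehn and Nakamura \cite[Theorem 1.1, Proposition 1.3]{AKN} showed that for every
\begin{equation}\label{al}
\alpha\in(a_-,a_0)\quad\text{with}\quad W(\alpha)>W(a_+)
\end{equation}
there is a unique traveling wave $\phi(x-ct)$ with $c<0$, $\phi\in W^{2,\infty}(\R)$, $\phi(+\infty)=a_+$ and
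\begin{equation}\label{TW}
\phi=\alpha\ \text{ on }(-\infty,0],\qquad \phi'>0,\quad \phi''+c\phi'=f(\phi)\ \text{ in }\R_+ .
\end{equation}
Since $c\int(\phi')^2=W(a_+)-W(\alpha)$, no other $\alpha\in(a_-,a_0)$ admits such a wave. We fix $\alpha$ as in \eqref{al} and consider all front-like data, namely
\begin{equation}\tag{H}
u_0\in H^2_{\rm loc}(\R),\quad a_-\le u_0\le a_+,\quad \lim_{x\to-\infty}u_0(x)=\alpha,\quad \liminf_{x\to+\infty}u_0(x)>a_0 .
\end{equation}

The main result of \cite{AKN} (Theorem 1.7 there) assumes in addition that
\begin{gather}
f'(\alpha)>0,\qquad W(a_-)\ge W(a_+),\label{old}\\
u_0=\alpha\ \text{ on some half-line }(-\infty,x_1],\qquad \sup u_0<a_+ .\label{flat}
\end{gather}
It states that $\|u(\cdot,t)-\phi(\cdot-ct-x_0)\|_{L^\infty(\R)}=O(\e^{-\nu t})$ for some $x_0$ and some $\nu>0$, and that the free boundary
$$r(t):=\sup\{r: u(\cdot,t)=\alpha\text{ on }(-\infty,r]\}$$
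satisfies $r(t)-ct-x_0=O(\e^{-\nu t/2})$. For $f(u)=u^3-u$ this covers $\alpha\in(-1,-1/\sqrt3)$, while the waves exist for $\alpha\in(-1,0)$. We are not aware of a later improvement. Fronts of the same shape arise for discontinuous reaction terms \cite{CBK,GKK}. When the reaction jumps at every stable state, Giletti and Kim \cite{GK} proved convergence, without a rate, for monotone data.

Our first theorem removes both \eqref{old} and \eqref{flat}. One obstruction then appears. For $m\in(a_-,a_0)$ with $W(m)\le W(a_+)$, let $V_m$ be the even solution of
$$V''=f(V),\qquad V(0)=m,\quad V'(0)=0,$$
continued by the constant $a_+$ if it reaches that value. We call $u_0$ \emph{pinned} if $u_0\le V_m(\cdot-h)$ in $\R$ for some such $m$ and some $h\in\R$. No datum is pinned if $W(a_-)\ge W(a_+)$, and no datum $u_0\ge\alpha$ is ever pinned. If $W(a_-)<W(a_+)$, there are pinned data satisfying (H) and \eqref{flat}.

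\begin{theorem}[Basin of attraction]\label{T1}
Assume \eqref{f}, \eqref{al} and {\rm(H)}.
\begin{enumerate}
\item[(i)] If $u_0$ is pinned, then $\inf_{t\ge0,\,\xi\in\R}\|u(\cdot,t)-\phi(\cdot-\xi)\|_{L^\infty(\R)}>0$.
\item[(ii)] Otherwise there is a Lipschitz function $X$ such that, as $t\to+\infty$,
$$X'(t)\to c,\qquad \|u(\cdot,t)-\phi(\cdot-X(t))\|_{L^\infty(\R)}\to0 .$$
\item[(iii)] If, in case {\rm(ii)}, $u_0-\alpha$ decays exponentially at $-\infty$, then there are $x_0\in\R$ and $\nu>0$ such that $\|u(\cdot,t)-\phi(\cdot-ct-x_0)\|_{L^\infty(\R)}=O(\e^{-\nu t})$.
\end{enumerate}
\end{theorem}

For data $u_0\ge\alpha$, the decay assumed in (iii) is also necessary, since $u\ge u_0$ (cf.\ \cite[Remark 4.8]{AKN}).

We next turn to the rates. In $H:=L^2(\R_+;\e^{cz}\d z)$ consider the self-adjoint operator
$$L:=-\partial_z^2-c\,\partial_z+f'(\phi)$$
with the Dirichlet condition at $z=0$. It is unitarily equivalent to $-\partial_z^2+c^2/4+f'(\phi)$, so its essential spectrum is $[f'(a_+)+c^2/4,+\infty)$. As $L\phi'=0$ and $\phi'>0$, the bottom of the spectrum is the simple eigenvalue $0$. Hence
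$$\Lambda:=\min\big(\operatorname{spec}L\setminus\{0\}\big)>0,\qquad \kappa:=\min\{\Lambda,f'(a_+)\}>0 .$$

\begin{theorem}[Optimal rates]\label{T2}
Assume \eqref{f}, \eqref{al}, {\rm(H)} and \eqref{flat}, and let $u_0$ not be pinned. Then $r$ is Lipschitz continuous for large $t$, and there are $x_0\in\R$ and $K>0$ such that
\begin{alignat}{2}
\|u(\cdot,t)-\phi(\cdot-ct-x_0)\|_{L^\infty(\R)}&\le K\e^{-\kappa t}&\quad&\text{for all }t\ge0,\label{R1}\\
|r(t)-ct-x_0|+|r'(t)-c|&\le K\e^{-\Lambda t}&&\text{for a.e.\ large }t.\label{R2}
\end{alignat}
Both exponents are optimal for every $f$ and $\alpha$. For some such datum, the left side of \eqref{R1} is at least a positive multiple of $\e^{-\kappa t}$ for large $t$. For each $\Lambda'>\Lambda$ there is such a datum for which $r(t)-ct-x_0$, and hence also $r'(t)-c$, is not $O(\e^{-\Lambda't})$.
\end{theorem}

Thus the exponent is not halved at the free boundary, which converges at least as fast as the solution.

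Finally we ask when $X(t)-ct$ converges, that is, when $u$ approaches one fixed translate of the wave. Put $q:=u_0-\alpha$ and
$$\bar q(y):=\max_{|z|\le1}|q(y+z)|,\qquad b(y):=\max_{|z|\le1}\Big\{q(y+z)-\frac{f(\alpha)}2z^2\Big\},\qquad \gamma:=\frac{f(\alpha)}{\|\phi'\|_H^2}.$$

\begin{theorem}[Drift caused by the tail]\label{T3}
In case {\rm(ii)} of Theorem \ref{T1} the following hold.
\begin{enumerate}
\item[(i)] As $t\to+\infty$,
$$X(t)-ct+\frac{\gamma}{|c|}\int_{X(t)}^0b\,\d y=O\Big(1+\int_{X(t)}^0\bar q^{\,5/4}\,\d y\Big),$$
and the left side converges if $\bar q\in L^{5/4}(-\infty,0)$.
\item[(ii)] If $u_0\ge\alpha$ near $-\infty$, then $X(t)-ct$ converges if and only if $b\in L^1(-\infty,0)$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C}
If moreover $u_0$ is monotone near $-\infty$, then $X(t)-ct$ converges if and only if $u_0-\alpha\in L^1(-\infty,0)$. If $u_0=\alpha+a/|x|$ near $-\infty$, then $X(t)=ct-\frac{\gamma a}{|c|}\log t+x_0+o(1)$ for some $x_0$.
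\end{corollary}

\begin{remark}
Two finer questions are left open. We do not determine the exact exponent in Theorem \ref{T1}(iii) when \eqref{flat} fails. For general tails we have a criterion for the convergence of $X(t)-ct$ only if $q\ge0$ near $-\infty$, $q$ is monotone there, or $\bar q\in L^{5/4}(-\infty,0)$.
\end{remark}

Our comparison functions are modeled on those of Fife and McLeod \cite{FM}. The squeezing scheme is due to Chen \cite{Ch} and was adapted to \eqref{P} in \cite[\S7]{AKN}. Linearization in exponentially weighted spaces goes back to Sattinger \cite{Sa}. We add three things: barriers which exploit $f(\alpha)>0$ and so do not need $f'(\alpha)>0$; a squeezing step which is uniform in the width of the front and allows a nonconstant obstacle; and a linear bound for the free boundary (Lemma \ref{L:fb}), which comes from irreversibility.

\medskip\noindent{\bf Structure of the paper.} Section \ref{S2} collects preliminaries, and Section \ref{S3} characterizes pinning. Theorems \ref{T1}, \ref{T2} and \ref{T3} are proved in Sections \ref{S4}, \ref{S5} and \ref{S6}, respectively.

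\medskip\noindent{\bf Notation.} We write $\R_+=(0,+\infty)$, $k:=f(\alpha)>0$ and $\N[v]:=\partial_tv-\partial_x^2v+f(v)$. The norm and inner product of $H$ are $\|\cdot\|$ and $\langle\cdot,\cdot\rangle$, and $\|\cdot\|_\infty$ is the norm of $L^\infty(\R)$. The constant $C$ may change from line to line. Statements of \cite{AKN} are numbered as in the arXiv version.

\section{Solutions and comparison principles}\label{S2}

Solutions take values in $[a_-,a_+]$. We therefore modify $f$ outside this interval so that $f'$ and $f''$ are bounded and $W$ is bounded below, and we put $M:=\sup|f'|$.

By \emph{the solution} of \eqref{P} we mean the one given by \cite[Theorems 1.4 and 1.5]{AKN}. It belongs to $C(\R\times[0,+\infty))\cap C^1(\R\times\R_+)$, its derivatives $\partial_tu$ and $\partial_x^2u$ are locally square integrable, and
\begin{equation}\label{obs}
\partial_tu\ge0,\qquad \N[u]\ge0,\qquad \N[u]=0\ \text{ in }\{u>u_0\}.
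\end{equation}
Moreover, $\N[u]\in L^\infty(\R_+;L^2(I))$ for each bounded interval $I$. In the open set $\{u>u_0\}$ the solution is classical. Points where $u=u_0$ are called \emph{contact points}.

By \eqref{TW}, $\N[\phi(x-ct)]=k\one_{\{x<ct\}}$ and $\phi'(z)=kz+O(z^2)$ as $z\searrow0$. Also $a_+-\phi(z)=O(\e^{-\mu z})$ as $z\to+\infty$, where $\mu>0$ solves $\mu^2-c\mu=f'(a_+)$.

Call a continuous function $Z\ge0$ \emph{subcaloric} if $\partial_tZ-\partial_x^2Z\le MZ$ in the sense of distributions. By Kato's inequality, $(v_1-v_2)_+$ is subcaloric whenever $\N[v_1]\le\N[v_2]$ a.e.\ in $\{v_1>v_2\}$. We use three standard properties of subcaloric functions (see, e.g., \cite{Li}).
\begin{enumerate}
\item[(S1)] If $Z$ is bounded and vanishes on the parabolic boundary, then $Z\equiv0$.
\item[(S2)] On a rectangle $Q$, at a fixed distance from its parabolic boundary, $Z\le C\iint_QZ$.
\item[(S3)] If $Z\le\vep$ on $[p,p+1]\times[t-1,t]$ and $Z(p,\cdot)=0$ on $[t-1,t]$, then $Z(x,t)\le C\vep(x-p)$ for $x\in[p,p+1]$. The same holds to the left of $p$.
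\end{enumerate}
Suppose that $\underline u\le u\le\overline u$ on a parabolic boundary. By (S1) and \eqref{obs}, $u\le\overline u$ inside if $\overline u\ge u_0$ and $\N[\overline u]\ge0$. Likewise $u\ge\underline u$ inside if $\N[\underline u]\le0$ wherever $\underline u>u$.

\begin{lemma}[Elementary barriers]\label{L:el}
\begin{enumerate}
\item[(i)] Let $\delta\ge0$ and fix a sign. If $\pm[u(\cdot,t_0)-\phi(\cdot-\xi)]\le\delta$ in $\R$, then $\pm[u(\cdot,t_0+\tau)-\phi(\cdot-\xi-c\tau)]\le\delta\e^{M\tau}$ for $\tau\ge0$.
\item[(ii)] Let $\theta\in[a_-,a_0]$. If $u_0\le\theta$ on $(-\infty,y]$ and $u(y,t)\le\theta$, then $u(\cdot,t)\le\theta$ on $(-\infty,y]$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) Let $z=x-\xi-c\tau$. The function $\phi(z)+\delta\e^{M\tau}$ satisfies $\N\ge0$ and lies above $u(\cdot,t_0)\ge u_0$. The function $\phi(z)-\delta\e^{M\tau}$ satisfies $\N\le0$ for $z>0$, and for $z\le0$ it is at most $\alpha-\delta\le u(\cdot,t_0)\le u$.

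(ii) By monotonicity, $u(y,\cdot)\le\theta$ on $[0,t]$. Compare $u$ with the constant $\theta$ on $(-\infty,y)\times(0,t)$.
\end{proof}

\section{Pinning versus propagation}\label{S3}

\begin{proposition}\label{P:pin}
Assume {\rm(H)}. If $u_0\le V_m(\cdot-h)$, then $u(h,t)\le m<\alpha$ for all $t$. If $u_0$ is not pinned, then $u(\cdot,t)\to a_+$ uniformly on $[\xi,+\infty)$ for every $\xi\in\R$.
\end{proposition}

\begin{proof}
The first claim follows by comparison on the interval where $V_m(\cdot-h)<a_+$. Here $m<\alpha$, because $W$ increases on $[a_-,a_0]$ and $W(m)\le W(a_+)<W(\alpha)$.

Now let $U:=\lim_{t\to+\infty}u(\cdot,t)$. The averages $\int_t^{t+1}u\,\d\tau$ are bounded in $H^2_{\rm loc}(\R)$, and $u$ is monotone in $t$. Hence the convergence is locally uniform, $U\in H^2_{\rm loc}(\R)$ and $U''\le f(U)$. Near $+\infty$ we have $U\ge u_0>a_0$, so $U$ is concave and bounded there. Its limit at $+\infty$ must be a zero of $f$, and thus equals $a_+$.

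Suppose that $U\not\equiv a_+$, and put $m:=\inf U$. Let $U'(x)>0$, and let $(p,x]$, $p\ge-\infty$, be the maximal interval of this form on which $U'>0$. Put $v:=U(p+)$. On this interval $\frac12(U')^2-W(U)$ is nonincreasing, so
$$0<\tfrac12(U')^2\le W(U)-W(v).$$
As $W$ decreases on $[a_0,a_+]$, this forces $v<a_0$, and then $W(v)\ge W(m)$. Points with $U'(x)<0$ are treated symmetrically. There are points with $U'\ne0$ at which $U$ is arbitrarily close to $a_+$. We conclude that $m<a_0$, $W(m)\le W(a_+)$ and
\begin{equation}\label{ode}
|U'|\le\sqrt{2(W(U)-W(m))}\quad\text{in }\R .
\end{equation}
In particular $m<\alpha$, so by (H) the infimum is attained at some point $h$. If $m=a_-$, then \eqref{ode} gives $|U'|\le C(U-a_-)$ and $U\equiv a_-$, which is false. So $m>a_-$. Integrating \eqref{ode} from $h$ yields $u_0\le U\le V_m(\cdot-h)$, that is, $u_0$ is pinned.

Thus $U\equiv a_+$ if $u_0$ is not pinned. To control $u$ near $+\infty$, let $\theta'=-f(\theta)$ with $a_0<\theta(0)<\liminf_{x\to+\infty}u_0$. For large $K$, the function $\theta(t)-K\e^{(M+1)t-x}$ satisfies $\N\le0$ and starts below $u_0$. Hence $\liminf_{x\to+\infty}u(x,t)\ge\theta(t)$, and $\theta(t)\to a_+$. Monotonicity in $t$ and local uniform convergence finish the proof.
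\end{proof}

This proves Theorem \ref{T1}(i). From now on $u_0$ is not pinned.

\section{Convergence to traveling waves}\label{S4}

\subsection{Comparison functions}

Let $\varpi$ be smooth and nonincreasing, equal to $0$ on $[-1,+\infty)$ and to a positive constant on $(-\infty,-2]$. It will be fixed, small in $C^2$, in Lemma \ref{L:bar}. Put $\phi^\pm:=\phi\pm\varpi$. Let $\omega(\xi)$ be the least $\omega\ge0$ such that
$$u_0\le\phi^+(\cdot-\xi)+\omega\ \text{ in }\R,\qquad u_0\ge\phi^-(\cdot-\xi)-\omega\ \text{ in }(-\infty,\xi].$$
The role of $\varpi$ is to make $\omega$ depend essentially on $q$ near $\xi$ only. Indeed, take $x_*$ such that $|q|\le\frac12\min\{\varpi(-2),\phi(1)-\alpha\}$ on $(-\infty,x_*]$, and use $u_0\le a_+$ on $[x_*,+\infty)$. This gives
\begin{equation}\label{om}
|q(\xi)|\le\omega(\xi)\le\max_{[\xi-2,\xi+1]}|q|+C\e^{\mu\xi}\quad\text{for }\xi\le x_*-1 .
\end{equation}

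\begin{lemma}\label{L:bar}
One can choose $\beta,\bar\delta>0$, $\sigma\ge1$ and $\varpi$, depending only on $f$ and $\alpha$, such that $\sigma\bar\delta\le1$, $|\varpi'|\le1/(4\sigma)$, $\N[\phi^+(x-ct)]\ge0$ and the following holds. Let $0\le\delta\le\bar\delta$ and $T>0$, and let $\omega\le\delta\e^{-\beta T}$ on $[\xi+cT-1,\xi+1]$. If $\pm[u(\cdot,t_0)-\phi^\pm(\cdot-\xi)]\le\delta$ for one of the signs, then
$$\pm\big[u(\cdot,t_0+T)-\phi^\pm\big(\cdot-\xi-cT\pm\sigma\delta(1-\e^{-\beta T})\big)\big]\le2\delta\e^{-\beta T}.$$
\end{lemma}

\begin{proof}
Take a smooth $P:\R\to[1,2]$, equal to $1$ for large $|z|$, with $P(0)=2$ and $P''(0)\le-2M-1$. Then $LP$, understood as a differential expression, is positive at $0$ and tends to $f'(a_+)>0$ at $+\infty$. So for small $\beta>0$ we have $LP-\beta P\ge\beta$ on $\R_+$ outside a compact subset of $\R_+$. On that subset $\phi'$ is bounded away from zero. Hence, for large $\sigma$,
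$$\sigma\beta\phi'+LP-\beta P\ge\beta\quad\text{in }\R_+ .$$
For $0\le\tau\le T$ put
$$d=\delta\e^{-\beta\tau},\qquad z=x-\xi-c\tau\pm\sigma(\delta-d),\qquad U^\pm=\phi^\pm(z)\pm dP(z).$$
A direct computation gives
\begin{alignat*}{2}
\pm\N[U^\pm]&=d\,[\sigma\beta\phi'+LP-\beta P+O(d)]&\quad&\text{for }z>0,\\
\N[U^+]&=f(\alpha)+O(d+\|\varpi\|_{C^2})&&\text{for }z<0 .
\end{alignat*}
Both are nonnegative if $\bar\delta$ and $\varpi$ are small; this includes the case $\delta=0$. By the assumption on $\omega$, we have $U^+\ge u_0$ everywhere and $U^-\le u_0$ where $z\le0$. The comparison principle concludes the proof.
\end{proof}

\subsection{Squeezing lemma}

We say that $u(\cdot,t)$ is \emph{enclosed} by $(\xi^+,\xi^-,\delta)$ if $\xi^+\le\xi^-$, $\delta\ge0$ and
$$\phi^-(\cdot-\xi^-)-\delta\le u(\cdot,t)\le\phi^+(\cdot-\xi^+)+\delta\quad\text{in }\R .$$
The \emph{size} of this triple is $F:=\xi^--\xi^++A\delta$, where $A:=8\sigma\e^M$.

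\begin{lemma}\label{L:sq}
There are $\delta_*,\eta\in(0,1)$ and $T,R,C>1$, depending only on $f$ and $\alpha$, with the following property. Let $u(\cdot,t_0)$ be enclosed by $(\xi^+,\xi^-,\delta)$ with $\delta\le\delta_*$. Assume that $|q|\le\delta_*$ on $(-\infty,\xi^-+R]$ and
$$\omega\le\delta\e^{-\beta T}\quad\text{on }I:=[\xi^++cT-1,\xi^-+1].$$
Then $u(\cdot,t_0+T)$ is enclosed by a triple $(\tilde\xi^+,\tilde\xi^-,\tilde\delta)$ with $\tilde\delta\le\delta_*$ and
$$\tilde F\le F-\tfrac\eta4\min\{F,1\},\qquad \xi^++cT\le\tilde\xi^-\le\xi^--1,\qquad |\tilde\xi^--\xi^--cT|\le CF .$$
\end{lemma}

\begin{proof}
Put $h=\xi^--\xi^+$ and $\bar h=\min\{h,1\}$. Let $\theta=(\alpha+a_0)/2$, define $\ell>0$ by $\phi(\ell)=\theta$, and set $D_0=[\ell/2,2\ell+1]$. Choose $D_1=[z_1,z_2]\supset D_0$, $z_1>0$, such that $|(\phi^\pm)'|\le1/(4\sigma)$ within distance $z_1$ of $\R\setminus D_1$. Put
$$R=z_2+1,\qquad D_2=(z_1/2,R),\qquad m_0=\tfrac12(\phi(z_1/2)-\alpha),\qquad \delta_*=\min\{m_0,\bar\delta\e^{-M}/2\}.$$
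Since $\omega\le\delta$ on $I$, comparison gives
\begin{equation}\label{Z}
Z^\pm(z,\tau):=\pm\big[\phi^\pm(z)-u(\xi^\pm+c\tau+z,t_0+\tau)\big]+\delta\e^{M\tau}\ge0
\end{equation}
for $z\in\R$ and $0\le\tau\le T$. In this proof, $c_1,c_2>0$ depend only on $f$ and $\alpha$.

\emph{Step 1. For at least one sign, $\int_{D_0}Z^\pm(z,0)\,\d z\ge c_1\bar h$.}
If $h\le\ell+1$, this follows from
$$Z^+(z+h,0)+Z^-(z,0)\ge\phi(z+\bar h)-\phi(z)\ge\bar h\min_{D_0}\phi'\quad\text{for }z\in[\ell/2,\ell].$$
Let $h>\ell+1$ and $y=\xi^++\ell+1$. Note that $u_0\le\theta$ on $(-\infty,\xi^-+R]$. If $u(y,t_0)\le\theta$, Lemma \ref{L:el}(ii) gives $Z^+(\cdot,0)\ge\phi-\theta$ on $[\ell,\ell+1]$. If $u(y,t_0)>\theta$, the same lemma gives $u(\cdot,t_0)>\theta$ on $[y,\xi^-+R]$, and so $Z^-(\cdot,0)\ge\theta-\phi$ on $[\ell/2,\ell]$.

\emph{Step 2. For that sign, $Z^\pm(\cdot,1)\ge c_2\bar h$ on $D_1$.}
In $D_2\times(0,1)$, the function $Z^-$ is a supersolution for $\partial_\tau-\partial_z^2-c\partial_z+M$. So is $Z^+$ away from contact points, and at contact points $Z^+\ge\phi(z_1/2)-\alpha-\delta_*\ge m_0$. Hence $\min\{Z^\pm,m_0\}$ is a supersolution in both cases. The Dirichlet Green function of $D_2$ at time $1$ has a positive lower bound on $D_1\times D_0$. As $Z^\pm(\cdot,0)$ is bounded, the claim follows from Step 1.

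\emph{Step 3. Conclusion.}
Choose $\eta<\min\{1,z_1\}$ with $\eta\|\phi'\|_\infty\le c_2$ and $\eta/(4\sigma)\le\bar\delta/2$. A translation by $\eta\bar h$ changes $\phi^\pm$ by at most $c_2\bar h$ on $D_1$, and by at most $\eta\bar h/(4\sigma)$ elsewhere. Put
$$\delta':=\e^M\delta+\eta\bar h/(4\sigma)\le\bar\delta .$$
By Step 2 and \eqref{Z}, $u(\cdot,t_0+1)$ is enclosed by one of the triples
$$(\xi^++c+\eta\bar h,\ \xi^-+c,\ \delta'),\qquad(\xi^++c,\ \xi^-+c-\eta\bar h,\ \delta').$$
Apply Lemma \ref{L:bar} to both sides for the time $T-1$. This yields a triple with
$$\tilde\xi^--\tilde\xi^+\le h-\eta\bar h+2\sigma\delta'=h-\tfrac\eta2\bar h+\tfrac A4\delta,\qquad \tilde\delta=2\delta'\e^{-\beta(T-1)} .$$
Fix $T$ so large that $|c|T\ge2$, $\tilde\delta\le\delta_*$ and $A\tilde\delta\le\frac A4\delta+\frac\eta4\bar h$. Then
$$F-\tilde F\ge\tfrac\eta4\bar h+\tfrac A2\delta\ge\tfrac\eta4\min\{F,1\}.$$
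The bounds on $\tilde\xi^-$ follow from $-\eta\bar h\le\tilde\xi^--\xi^--cT\le\sigma\delta'\le1$.
\end{proof}

\subsection{Proof of Theorem \ref{T1}}\label{Ss:it}

By \eqref{om}, we can take $\xi_0^-<0$ such that $|q|\le\delta_*$ on $(-\infty,\xi_0^-+R]$ and $\omega\le\delta_*\e^{-\beta T}$ on $(-\infty,\xi_0^-+1]$. By Proposition \ref{P:pin}, there is $t_0$ with $u(\cdot,t_0)\ge a_+-\delta_*$ on $[\xi_0^-,+\infty)$. By (H), $u_0\le\phi(\cdot-\xi)+\delta_*\e^{-Mt_0}$ for some $\xi$. So Lemma \ref{L:el}(i) shows that $u(\cdot,t_0)$ is enclosed by $(\xi_0^+,\xi_0^-,\delta_*)$ for some $\xi_0^+$.

Apply Lemma \ref{L:sq} repeatedly, at the times $t_n=t_0+nT$. Let $I_n$ be the interval $I$ of the $n$-th triple, and let $\omega_n=\sup_{I_n}\omega$. Before the $n$-th application, we increase $\delta$ to $\e^{\beta T}\omega_n$ if it is smaller. We obtain triples $(\xi_n^+,\xi_n^-,\delta_n)$ with $\xi_{n+1}^-\le\xi_n^--1$, whose sizes satisfy
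\begin{equation}\label{rec}
F_{n+1}\le F_n-\tfrac\eta4\min\{F_n,1\}+C\omega_{n+1}.
\end{equation}
By \eqref{om}, $\omega_n\to0$. Hence $F_n\to0$.

Let $X$ be piecewise linear with $X(t_n)=\xi_n^-$. For $t\in(t_n,t_{n+1})$ we have $[X(t)-1,X(t)+1]\subset I_n$. So Lemma \ref{L:sq}, \eqref{om} and \eqref{Z} give
\begin{equation}\label{loc}
|X'(t)-c|+\bar q(X(t))+\sup_{z\ge-1}|u(X(t)+z,t)-\phi(z)|\le CF_n .
\end{equation}
When the right side of the next inequality is at most $a_0-\alpha$, Lemma \ref{L:el}(ii) and $u\ge u_0$ give
\begin{equation}\label{left}
\sup_{x\le X(t)-1}|u(x,t)-\alpha|\le CF_n+\sup_{x\le X(t)}|q(x)| .
\end{equation}
This proves (ii). For large $n$, \eqref{rec} reads $F_{n+1}\le(1-\eta/4)F_n+C\omega_{n+1}$. If $q$ decays exponentially, then so do $\omega_n$ and $F_n$, and (iii) follows from \eqref{loc} and \eqref{left}. \qed

\medskip
The intervals $I_n$ have bounded length and bounded overlap. Hence the linear recursion, Young's inequality and \eqref{om} also yield, for each $p\ge1$,
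\begin{equation}\label{sum}
\sum_{t_n\le t}F_n^p\le C+C\int_{X(t)}^0\bar q^{\,p}\,\d y .
\end{equation}

\section{Optimal rates of convergence}\label{S5}

\subsection{Lipschitz dependence of the free boundary}

Call a bounded function $u\ge\alpha$, with the regularity listed in Section \ref{S2}, a \emph{reduced solution} if for $t\ge0$
$$\partial_tu\ge0,\qquad \N[u]=k\one_{\{u=\alpha\}},\qquad \{u(\cdot,t)=\alpha\}=(-\infty,r(t)]$$
with $r(t)\in\R$. The wave is a reduced solution. If $u_1$ and $u_2$ are reduced solutions, then $|u_1-u_2|$ is subcaloric.

Under the assumptions of Theorem \ref{T2}, $u$ is reduced after a shift in time. Indeed, $u(\cdot,t)>\sup u_0$ on $[x_1,+\infty)$ for large $t$, by Proposition \ref{P:pin}. Then $u\ge\alpha$, and the contact set is $\{u=\alpha\}$. This set is nonempty by Lemma \ref{L:el}(i), since $u_0\le\phi(\cdot-\xi)$ for some $\xi$. It is a half-line by Lemma \ref{L:el}(ii).

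\begin{lemma}\label{L:fb}
There are $s_0,C>0$, depending only on $f$ and $\alpha$, with the following property. Let $u_1,u_2$ be reduced solutions and $t\ge1$. Suppose that $r_1(t)\le r_2(t)$ and $\|u_1(\cdot,t)-u_2(\cdot,t)\|_\infty\le s_0$. Let $\vep$ be the maximum of $|u_1-u_2|$ on $[r_1(t),r_1(t)+1]\times[t-1,t]$. Then
$$r_2(t)-r_1(t)\le\min\{1,C\vep\},\qquad u_1(x,t)-\alpha\le C\vep^2\ \text{ for }x\le r_2(t).$$
\end{lemma}

\begin{proof}
Write $r_i=r_i(t)$. On $(r_1,r_2)$ we have $\alpha<u_1\le\alpha+s_0$, so that $\partial_x^2u_1=\partial_tu_1+f(u_1)\ge k/2$ if $s_0$ is small. Since $\partial_xu_1(r_1,t)=0$,
$$\tfrac k4(r_2-r_1)^2\le u_1(r_2,t)-\alpha\le s_0 .$$
Thus $r_2-r_1\le1$ if $s_0\le k/4$. By monotonicity in time, $u_1=\alpha\le u_2$ on the whole segment $\{r_1\}\times[t-1,t]$. Applying (S3) to $(u_1-u_2)_+$, we obtain $u_1(x,t)-\alpha\le C\vep(x-r_1)$ on $[r_1,r_2]$. Both claims follow.
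\end{proof}

\subsection{Linearization}

For a reduced solution and $x_0\in\R$, put
\begin{gather*}
w(z,t)=u(z+ct+x_0,t)-\phi(z),\qquad \rho(t)=r(t)-ct-x_0,\\
B(t)=\rho(t)^2+\sup_{z\le0}|w(z,t)| .
\end{gather*}
Then, for $z\in\R$,
\begin{equation}\label{w}
\partial_tw-\partial_z^2w-c\,\partial_zw+f(\phi+w)-f(\phi)=k\big(\one_{\{z<\rho\}}-\one_{\{z<0\}}\big).
\end{equation}
If $t\ge1$ and $\|w(t)\|_\infty\le s_0$, Lemma \ref{L:fb} gives $|\rho(t)|\le1$ and
\begin{equation}\label{B}
B(t)\le C\max\{w(z,\tau)^2:\ |z|\le2+|c|,\ t-1\le\tau\le t\}.
\end{equation}

\begin{proposition}\label{P:lin}
Let $0<\nu_0\le\Lambda$ and $0<s\le s_0/2$. Suppose that $\|w(t)\|_\infty\le s\e^{-\nu_0t}$ for $t\ge0$, and that $B(t)\le C_0s^2$ for $0\le t\le1$. Then, for $t\ge0$, $0\le\tau\le1$ and any $Y>0$,
\begin{gather}
\|w(t)\|+B(t)^{1/2}+\sup_{|z|\le Y}|w(z,t)|\le Cs\,\e^{-\Lambda t},\label{dec}\\
\|w(t+\tau)-\e^{-\tau L}w(t)\|\le Cs^2\e^{-(\Lambda+\nu_0)t},\label{rem}
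\end{gather}
where $C$ depends only on $f,\alpha,\nu_0,C_0$ and $Y$.
\end{proposition}

\begin{proof}
Let $g\in H$ and $\psi(t')=\e^{-(t+\tau-t')L}g$ for $t<t'<t+\tau$. Interpolation between $H^1(0,1)$ and $H^2(0,1)$ gives
$$\|\partial_z\psi(t')\|_{L^\infty(0,1)}\le C(t+\tau-t')^{-3/4}\|g\|.$$
As $\N[u]$ is bounded, the derivatives of $w$ in \eqref{w} are uniformly locally in $L^2$ for positive times. We may therefore integrate by parts to find
$$\frac{\d}{\d t'}\langle w,\psi\rangle=w(0,t')\,\partial_z\psi(0,t')+k\int_0^{\rho_+}\psi\,\e^{cz}\,\d z-\big\langle f(\phi+w)-f(\phi)-f'(\phi)w,\psi\big\rangle .$$
Since $\psi(0,t')=0$, the first two terms are bounded by $CB(t')\|\partial_z\psi\|_{L^\infty(0,1)}$. Integrating in $t'$ and taking the supremum over $\|g\|\le1$, we get
\begin{equation}\label{duh}
\|w(t+\tau)-\e^{-\tau L}w(t)\|\le C\sup_{[t,t+1]}\big(B+\|w\|_\infty\|w\|\big).
\end{equation}

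Suppose that \eqref{dec} holds with some $\nu\in[\nu_0,\Lambda]$ in place of $\Lambda$. By \eqref{B}, this is true for $\nu=\nu_0$. By \eqref{duh}, the remainders $g_n:=w(n+1)-\e^{-L}w(n)$ satisfy $\|g_n\|\le Cs^2\e^{-(\nu+\nu_0)n}$. Let $\Pi$ be the orthogonal projection onto $\R\phi'$. Since $w(n)\to0$,
\begin{gather*}
\Pi w(n)=-\sum_{j\ge n}\Pi g_j,\\
\|(1-\Pi)w(n)\|\le\e^{-\Lambda n}\|w(0)\|+\sum_{j<n}\e^{-\Lambda(n-1-j)}\|g_j\| .
\end{gather*}
Together with \eqref{duh}, this gives $\|w(t)\|\le Cs\,\e^{-\nu't}$ for $\nu':=\min\{\Lambda,\nu+\nu_0/2\}$. On $z\le0$ we have $|w|\le B\le Cs^2\e^{-2\nu t}$, and $2\nu\ge\nu'$. So (S2) gives $|w|\le Cs\,\e^{-\nu't}$ on bounded $z$-intervals, and \eqref{B} then bounds $B$. Thus \eqref{dec} holds with the exponent $\nu'$. After finitely many steps we reach $\Lambda$, and \eqref{rem} follows from \eqref{duh}.
\end{proof}

\subsection{Proof of \eqref{R1} and \eqref{R2}}

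By Theorem \ref{T1}(iii) and \eqref{B}, Proposition \ref{P:lin} applies after a shift in time. It gives $|\rho(t)|\le C\e^{-\Lambda t}$, and $|w|\le C\e^{-\Lambda t}$ on every half-line $z\le Y$.

Let $S(z)=2-\e^{-\mu z/2}$. Since $f'(\phi)-\kappa\ge-C\e^{-\mu z}$, we can fix $Y>1$ such that
$$(L-\kappa)S=\big(\tfrac{\mu^2}4+\tfrac{|c|\mu}2\big)\e^{-\mu z/2}+(f'(\phi)-\kappa)S\ge0\quad\text{for }z\ge Y .$$
For $z>Y$ we have $(\partial_t+L)|w|\le C\|w\|_\infty|w|$. By the maximum principle, for large $K$,
$$|w(z,t)|\le KS(z)\exp\Big(-\kappa t+C\int_0^t\|w\|_\infty\,\d\tau\Big)\quad\text{for }z\ge Y.$$
The integral is bounded, and \eqref{R1} follows.

It remains to estimate the velocity. Let $\psi$ be a smooth cut-off function of fixed shape in space-time, centered at $(0,t)$. The right side of \eqref{w} and $w$ have opposite signs. Testing \eqref{w} by $w\psi^2$ therefore gives $\iint|\partial_zw|^2\psi^2\le C\e^{-2\Lambda t}$. Next we test by $\partial_tw\,\psi^2$. Since $\partial_tw=0$ a.e.\ in $\{z<\rho\}$, the right side contributes
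$$-k\iint_{z<0}\partial_tw\,\psi^2=k\iint_{z<0}w\,\partial_t(\psi^2)\le C\e^{-2\Lambda t}.$$
Using the previous bound with a larger cut-off, we obtain $\iint|\partial_tw|^2\psi^2\le C\e^{-2\Lambda t}$. Finally, for $0<h\le1$, apply Lemma \ref{L:fb} and (S2) to the reduced solutions $u$ and $u(\cdot+ch,\cdot+h)$. With a rectangle $Q$ of fixed size around $(0,t)$,
$$|\rho(t+h)-\rho(t)|\le C\|w(\cdot,\cdot+h)-w\|_{L^2(Q)}\le Ch\,\e^{-\Lambda t}.$$
This proves the Lipschitz continuity of $r$ and \eqref{R2}. \qed

\subsection{Proof of optimality}

Put $\nu_0=\min\{\Lambda,-T^{-1}\log(1-\eta/4)\}$ and fix any $\Lambda_1\in(\Lambda,\Lambda+\nu_0)$. Let $E$ and $E^\circ$ be the spectral projections of $L$ for $[\Lambda,\Lambda_1]$ and $[\Lambda,\Lambda_1)$. Since $\Lambda\in\operatorname{spec}L$, there is $\chi\in C_c^\infty(\R_+)$ with $E^\circ\chi\ne0$. Let $\zeta$ be smooth and nondecreasing, with $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,+\infty)$. For small $s>0$ consider
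$$u_0=\phi+s\chi-s^2\zeta .$$
This datum satisfies (H) and \eqref{flat}, and $u_0>\alpha$ on $\R_+$. In particular it is not pinned. Constants below do not depend on $s$.

\emph{Step 1. Proposition \ref{P:lin} applies from $t=0$.}
We have $u_0''-f(u_0)>0$ on $\R_+$. Indeed, this expression equals $|c|\phi'$ near $0$, equals $|c|\phi'+f(\phi)-f(\phi-s^2)$ near $+\infty$, and is $|c|\phi'+O(s)$ in between. Almost everywhere on the contact set, $0\le\N[u]=f(u_0)-u_0''$. So the contact set is null in $\{x>0\}$. With Lemma \ref{L:el}, this shows that $u$ is a reduced solution.

Next, $\phi(\cdot-Cs)-s^2\le u_0\le\phi(\cdot+Cs)$. By Lemma \ref{L:el}(i),
\begin{equation}\label{short}
\phi(x-ct-Cs)-s^2\e^{Mt}\le u(x,t)\le\phi(x-ct+Cs).
\end{equation}
Also $q=\omega=0$ on $(-\infty,-1]$. So the iteration of \S\ref{Ss:it} can be started at $t_0=(R+2)/|c|$ with the triple $(ct_0,ct_0,Cs)$, and it gives $F_n\le Cs(1-\eta/4)^n$. By \eqref{loc}, \eqref{left} and \eqref{short},
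$$|x_0|\le Cs,\qquad \|w(t)\|_\infty\le Cs\,\e^{-\nu_0t}\ \ (t\ge0),\qquad B(t)\le Cs^2\ \ (0\le t\le1).$$

\emph{Step 2. The leading term.}
By \eqref{rem} we may define
$$g_\infty:=Ew(0)+\sum_{n\ge0}\e^{(n+1)L}Eg_n=Ew(0)+O(s^2).$$
Since $w(0)=x_0\phi'+s\chi+O(s^2)$ in $H$, we get $g_\infty=sE\chi+O(s^2)$. Fix $s$ so small that $E^\circ g_\infty\ne0$. Sum the remainders $g_n$ as in Proposition \ref{P:lin}, separately on the ranges of $\Pi$, $E$ and $1-\Pi-E$. This gives
\begin{equation}\label{asy}
\|w(t)-p(t)\|\le C\e^{-\Lambda_1t},\qquad p(t):=\e^{-tL}g_\infty .
\end{equation}

\emph{Step 3. Optimality of $\kappa$.}
If $\Lambda<f'(a_+)$, then $\Lambda$ is an isolated eigenvalue, and we choose $\Lambda_1$ so that $\operatorname{spec}L\cap[\Lambda,\Lambda_1]=\{\Lambda\}$. By \eqref{asy},
$$\|w(t)\|_\infty\ge|c|^{1/2}\|w(t)\|\ge C^{-1}\e^{-\Lambda t}\quad\text{for large }t.$$
If $\Lambda\ge f'(a_+)$, let $\theta'=-f(\theta)$ with $\theta(0)=\sup u_0$. Then $u\le\theta(t)$ by comparison, and so
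$$\|w(t)\|_\infty\ge a_+-\theta(t)\ge C^{-1}\e^{-f'(a_+)t}.$$

\emph{Step 4. Optimality of $\Lambda$.}
Given $\Lambda'>\Lambda$, choose $\Lambda_1\le\Lambda'$, and suppose that $\rho(t)=O(\e^{-\Lambda_1t})$. Extend $p$ by zero to $z<0$. Then
$$\partial_tp-\partial_z^2p-c\,\partial_zp+f'(\phi)p=-\partial_zp(0+,t)\,\delta_{z=0}.$$
Subtract this from \eqref{w} and test by $\vartheta(t-\tau)\psi(z)$. Here $\vartheta\in C_c^\infty(0,1)$ is nonnegative and nonzero, and $\psi\in C_c^\infty(-1,1)$ equals $1$ near $0$. By \eqref{dec}, \eqref{asy} and $\Lambda_1<2\Lambda$,
$$\int\vartheta(t-\tau)\big[k\rho(t)+\partial_zp(0+,t)\big]\,\d t=O(\e^{-\Lambda_1\tau}).$$
Hence $G(\tau):=\int\vartheta(t-\tau)\,\partial_zp(0+,t)\,\d t=O(\e^{-\Lambda_1\tau})$.

We now use the Weyl--Titchmarsh expansion \cite[Chapter 9]{CL}. Let $L\psi_\lambda=\lambda\psi_\lambda$ with $\psi_\lambda(0)=0$ and $\psi_\lambda'(0)=1$. There is a locally finite measure $\mathfrak m$ such that $\hat g\mapsto\int\hat g(\lambda)\psi_\lambda\,\d\mathfrak m(\lambda)$ is unitary from $L^2(\d\mathfrak m)$ onto $H$ and diagonalizes $L$. Therefore
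$$G(\tau)=\int_{[\Lambda,\Lambda_1]}\e^{-\lambda\tau}\,\d\mathfrak n(\lambda),\qquad \d\mathfrak n:=\Big(\int\vartheta(t)\e^{-\lambda t}\,\d t\Big)\hat g_\infty(\lambda)\,\d\mathfrak m ,$$
where $\mathfrak n$ is a finite signed measure. For $\operatorname{Re}\xi<\Lambda$ its Stieltjes transform is
$$\int\frac{\d\mathfrak n(\lambda)}{\lambda-\xi}=\int_0^\infty\e^{\xi\tau}G(\tau)\,\d\tau ,$$
and the right side is holomorphic for $\operatorname{Re}\xi<\Lambda_1$. By the Stieltjes inversion formula, $\mathfrak n$ vanishes on $[\Lambda,\Lambda_1)$. This contradicts $E^\circ g_\infty\ne0$, and Theorem \ref{T2} is proved. \qed

\section{Drift of the front}\label{S6}

We return to general data and to the function $X$ of \S\ref{Ss:it}. Any other function as in Theorem \ref{T1}(ii) differs from it by $o(1)$. Put
$$v(z,t)=u(X(t)+z,t),\qquad w=v-\phi,$$
and regard $\N[u]$ as a function of $(z,t)$. For $t\in[t_n,t_{n+1})$ let $\vep(t):=C(F_{n-1}+F_n)+\e^{-n}$, with $C$ as in \eqref{loc}. Then $\vep(t)$ bounds the left side of \eqref{loc} throughout $[t-1,t]$. By \eqref{sum},
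\begin{equation}\label{eps}
\int^t\vep^p\,\d\tau\le C+C\int_{X(t)}^0\bar q^{\,p}\,\d y\qquad(p\ge1).
\end{equation}
Here and below $t$ is large, and time integrals start at a fixed large time.

\subsection{Motion equation of the front}

The function $\Phi=\e^{cz}\phi'$ vanishes for $z\le0$ and satisfies $\Phi''-c\Phi'-f'(\phi)\Phi=k\delta_{z=0}$. For $z>0$,
$$\partial_tw+Lw=(X'-c)(\phi'+\partial_zw)+\N[u]+O(\vep^2).$$
Test this by $\Phi$, moving all derivatives onto $\Phi$. There are no contact points in $X(t)+1\le x\le x_*$, with $x_*$ as in \eqref{om}. Since $u$ is bounded and $\N[u]\ge0$, the integrals of $\N[u]$ over unit squares are uniformly bounded. So the contribution of $\N[u]$ from $x\ge x_*$ is integrable in time. We obtain
\begin{equation}\label{mo}
X(t)-ct+\gamma\int^tJ\,\d\tau=\int^tO(\vep^2)\,\d\tau+\text{(a convergent function of $t$)},
\end{equation}
where
$$J(t):=w(0,t)+\frac1k\int_0^1\N[u]\,\Phi\,\d z .$$

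\begin{lemma}\label{L:J}
For a.e.\ large $t$ there is $\lambda\in\R$ with $|\lambda|\le C\vep^{3/4}$ such that
$$J(t)=\max_{|z|\le1}\big\{q(X(t)+z)-\tfrac k2z^2-\lambda z\big\}+O(\vep^{3/2}).$$
The maximum is attained where $|z|\le C\vep^{1/2}$.
\end{lemma}

\begin{proof}
Fix $t$, and put $\vep=\vep(t)$ and $z_0=K\vep^{1/2}$, where $K$ is large and depends only on $k$.

\emph{Step 1. Contact points.}
Let $\tau\in[t-1,t]$. There is no contact point in $[z_0,1]$, because there $v\ge\phi-\vep>\alpha+\vep$. There is one in $[-z_0,0]$. Otherwise $\partial_z^2v\ge f(v)\ge k/2$ on that interval, which is incompatible with $|v-\alpha|\le\vep$.

By \eqref{obs}, $u(\cdot,\cdot+h)-u$ is subcaloric for $h>0$, and hence so is $\partial_tu$. The integrals of $\partial_tu$ over unit squares are bounded, so $\partial_tu$ is bounded by (S2). It vanishes on the vertical segment below any contact point. Therefore (S3) gives $0\le\partial_tu\le C\vep^{1/2}$ for $|z|\le2z_0$. Consequently, $\Gamma:=v-\alpha-\frac k2z^2$ satisfies
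\begin{equation}\label{G}
\partial_z^2\Gamma=-\N[u]+O(\vep^{1/2})\quad\text{for }|z|\le2z_0 .
\end{equation}

\emph{Step 2. The slope at $z_0$.}
On $[z_0,2z_0]$ we have $|\partial_z^2v|\le C$ and $|v-\alpha|\le C\vep$. Thus $|\partial_zv(z_0,\tau)|\le C\vep^{1/2}$, and so
$$|\partial_\tau w(z_0,\tau)|=|\partial_tu+X'\partial_xu|\le C\vep^{1/2}.$$
Let $\ell=\vep^{1/4}$ and $y=z-z_0$. In the rectangle $0<y<\ell$, $t-\ell^2<\tau<t$, we have $\partial_\tau w-\partial_z^2w-X'\partial_zw=O(\vep)$ and $X'<0$. For large $C$, the maximum principle gives there
$$|w(z,\tau)-w(z_0,t)|\le C\vep^{1/2}\,(t-\tau+2\ell y-y^2).$$
Hence $|\partial_zw(z_0,t)|\le C\vep^{3/4}$. It follows that $\lambda:=\partial_z\Gamma(z_0,t)=O(\vep^{3/4})$.

\emph{Step 3. Conclusion.}
We work at time $t$ and put $J_0=\Gamma(z_0)-\lambda z_0$. By \eqref{G},
$$\int_0^{z_0}z\,\N[u]\,\d z=J_0-\Gamma(0)+O(\vep^{3/2})=O(\vep).$$
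Since $\Gamma(0)=w(0)$, $\N[u]\ge0$ and $\Phi=kz(1+O(z))$, we get $J=J_0+O(\vep^{3/2})$. Again by \eqref{G},
$$q(X+z)-\tfrac k2z^2\le\Gamma(z)\le J_0+\lambda z+C\vep^{3/2}\quad\text{for }|z|\le z_0 .$$
At the largest contact point in $[-z_0,z_0]$, both inequalities are equalities up to $O(\vep^{3/2})$. For $z_0\le|z|\le1$, the expression to be maximized is less than $-\vep$, while its value at $0$ is at least $-\vep$. This proves the lemma.
\end{proof}

\subsection{Proof of Theorem \ref{T3}}

(i) Lemma \ref{L:J} gives
\begin{equation}\label{Jb}
J=b(X)+O(\vep^{5/4}).
\end{equation}
Since $|b(X)|\le\vep$ and $|X'-c|\le\vep$, we also have $b(X)=b(X)X'/c+O(\vep^2)$. Insert this into \eqref{mo}, change variables, and use \eqref{eps}.

(ii) Now $J\ge0$, because $w(0,t)\ge q(X)\ge0$. Let $b_{k'}$ be defined as $b$, with $k'$ in place of $k$. From $|\lambda z|\le\frac k4z^2+\lambda^2/k$ we obtain
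\begin{equation}\label{two}
b_{3k/2}(X)-C\vep^{3/2}\le J\le b_{k/2}(X)+C\vep^{3/2}.
\end{equation}

The integrability of $b_{k'}$ near $-\infty$ is the same for all $k'\ge k/2$. To see this, cut $q$ off to a half-line on which $0\le q\le k/4$. For $\theta>0$, the set $\{b_{k'}>\theta\}$ is then the union of the open intervals with center $x$ and radius $\sqrt{2(q(x)-\theta)_+/k'}$. Dilating each interval of a family about its center by a factor at least $1$ enlarges the measure of the union by at most that factor. Integration in $\theta$ gives the assertion.

For large integers $j$, let $m_j=q(y_j)$ be the maximum of $q$ on $[-j-1,-j]$. Then
\begin{equation}\label{spike}
b(y)\ge m_j/2\quad\text{for }|y-y_j|\le\sqrt{m_j/k}.
\end{equation}
These intervals have bounded overlap. Moreover, $\sum_{j\le|y|}m_j^{3/2}$ and $\int_y^0\bar q^{\,3/2}$ are comparable up to additive constants.

Suppose that $b\in L^1(-\infty,0)$. By \eqref{spike}, $\bar q\in L^{3/2}(-\infty,0)$, and by \eqref{eps}, $\vep\in L^{3/2}$. Then $J\in L^1$ by \eqref{two}, and $X(t)-ct$ converges by \eqref{mo}.

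Conversely, suppose that $X(t)-ct$ converges. By \eqref{mo}, $\int^tJ\le C+C\int^t\vep^2$. Let $T_j$ be the time interval during which $|X-y_j|\le\sqrt{m_j/k}$. Its length is comparable to $\sqrt{m_j}$, and $m_j\le\vep$ on it. By \eqref{Jb} and \eqref{spike},
$$\int_{T_j}J\,\d\tau\ge C^{-1}m_j^{3/2}-C\sup_{T_j}\vep^{7/4}.$$
Each interval $[t_n,t_{n+1})$, on which $\vep$ is constant, meets a bounded number of the $T_j$. Summing over $j$ and using $J\ge0$ and \eqref{eps}, we find
$$\int_{X(t)}^0\bar q^{\,3/2}\,\d y\le C+C\int_{X(t)}^0\bar q^{\,7/4}\,\d y .$$
Since $\bar q\to0$ at $-\infty$, this forces $\bar q\in L^{3/2}(-\infty,0)$. Hence $\vep\in L^{3/2}$ and $J\in L^1$. By \eqref{two}, $b_{3k/2}$ is integrable near $-\infty$, and so is $b$. \qed

\begin{proof}[Proof of Corollary \ref{C}]
For a monotone tail, $0\le b(y)-q(y)\le|q(y+1)-q(y-1)|$ and $\bar q(y)=|q(y+1)|$ near $-\infty$. In particular, $b-q$ is integrable there. If $q\in L^1(-\infty,0)$, Theorem \ref{T3}(i) shows that $X(t)-ct$ converges. Otherwise it shows that
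$$X(t)-ct=-(1+o(1))\frac\gamma{|c|}\int_{X(t)}^0q\,\d y,$$
which diverges. For $q=a/|x|$ we have $\bar q\in L^{5/4}(-\infty,0)$, and the last claim follows from Theorem \ref{T3}(i) and $X(t)/(ct)\to1$.
\end{proof}

\end{document}
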